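\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\h}{\mathsf H}
\newcommand{\T}{\mathsf T}
\newcommand{\w}[1]{\mathsf{#1}}
\DeclareMathOperator{\tr}{tr}

\title{Litt's game for every number of tosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Litt's game, two players hold different words of the same length, a random word of length $n$ is generated, and each player scores a point for every occurrence of their own word. For binary words, Basdevant, H\'enard, Maurel-Segala and Singh conjectured that the player whose word has the smaller autocorrelation is strictly more likely to win for every $n$ beyond an explicit threshold, and yet always wins with probability less than $1/2$. We prove both statements, over every finite alphabet. We view the game as a chain of rounds of Penney's game, and we write the generating function for the advantage as a product of series with nonnegative coefficients.
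\end{abstract}

\section{Introduction}

In Litt's game~\cite{Litt}, a fair coin is tossed $n$ times. Alice earns a point for each occurrence of $\w{HH}$ in consecutive tosses, Bob earns a point for each occurrence of $\w{HT}$, and the higher score wins. The two scores have the same expectation, but Bob is more likely to win than Alice whenever $n\ge3$. Proofs of this fact were given by Ramesh (see the account in~\cite{BHMS}), Segert~\cite{Segert} and Grimmett~\cite{Grimmett}. Ekhad and Zeilberger~\cite{EZ} used symbolic computation to analyze this and other specific pairs of words.

In the general game, Alice and Bob hold distinct words $A$ and $B$ of length $\ell$ over an alphabet with $q\ge2$ letters, and $n$ letters are drawn independently and uniformly. We write $\Pr_n$ for the resulting probabilities. For $V,W\in\{A,B\}$, let
\[\cO_{V,W}=\{i: 1\le i\le\ell-1,\ V_{i+1}\dots V_\ell=W_1\dots W_{\ell-i}\}.\]
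We say that $A$ has {\em larger autocorrelation} than $B$ if $\cO_{A,A}\ne\cO_{B,B}$ and the smallest element of their symmetric difference belongs to $\cO_{A,A}$. We denote this element by $p$.

Basdevant, H\'enard, Maurel-Segala and Singh~\cite{BHMS} proved bijectively that the game is fair for all $n$ if $\cO_{A,A}=\cO_{B,B}$. For the remaining pairs, they conjectured the case $q=2$ of the theorem below \cite[Conjecture~1]{BHMS}, which they had checked by computer for $\ell\le10$ and $n\le35$. Janson, Nica and Segert~\cite{JNS} obtained asymptotic estimates by means of Edgeworth expansions. These imply the two strict inequalities for each fixed pair of words once $n$ is sufficiently large. In this paper we prove the conjecture in full, and for all alphabets.

\begin{theorem}\label{thm:main}
Let $q\ge2$, and suppose that $A$ has larger autocorrelation than $B$. Then
\begin{enumerate}[label=(\roman*)]
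\item $\Pr_n(\text{Alice wins})<\Pr_n(\text{Bob wins})$ for all $n\ge\ell+p$, with equality for $n<\ell+p$;
\item $\Pr_n(\text{Bob wins})<\frac12$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

Part (ii) says that a head start of one point is always enough to make Alice the favorite. Part (i) has a simpler precursor for a single word: comparing the number of words of length $n$ that avoid $A$ with the number that avoid $B$. That problem was studied by Guibas and Odlyzko~\cite{GO} and Eriksson~\cite{Eriksson}, and the exact threshold was established by M{\aa}nsson~\cite{Mansson}.

Our method resembles the approach of Elizalde and Lin~\cite{EL} to the permutation analogue of Penney's game~\cite{Penney}, where the first pattern to appear wins. They express the odds through the number of sequences that end with one pattern and avoid both patterns elsewhere \cite[Theorem~3.7]{EL}, and they compare these numbers one length at a time. When no direct bijection is available, they count sequences with marked occurrences and then invert \cite[Section~5]{EL}. We use similar counts for every stretch between two consecutive points in Litt's game. For words, the identities produced by the inversion go back to Guibas and Odlyzko~\cite{GO} and Goulden and Jackson~\cite{GJ}. What is new here is the resulting factorization, and the proof that its factors have nonnegative coefficients.

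In Section~\ref{sec:races}, we derive the generating functions, and we reduce Theorem~\ref{thm:main} to three positivity conditions. In Section~\ref{sec:periodic}, we bound the number of periodic words that avoid $A$ and $B$. We verify the three conditions in Section~\ref{sec:constant} for constant words and for $q\ge3$, in Section~\ref{sec:long} for binary words of length at least~$5$, and in Section~\ref{sec:short} for binary words of length $3$ and~$4$. None of these verifications requires a computer. Section~\ref{sec:final} gives some consequences and open problems.

\section{Litt's game as a chain of races}\label{sec:races}

We assume that $\ell\ge2$, since otherwise Theorem~\ref{thm:main} is vacuous. For formal series, $f\ge g$ means that the inequality holds coefficient by coefficient. We call a power series {\em positive} if all of its coefficients are strictly positive. A word $v$ has {\em period} $i$, where $1\le i\le|v|$, if $v_j=v_{j+i}$ whenever both letters exist. It is {\em constant} if it has period~$1$.

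Let $a,b,c,d$ be the sums of $x^i$ over $i$ in $\cO_{A,A}$, $\cO_{B,B}$, $\cO_{A,B}$, $\cO_{B,A}$, respectively, and set
\[\omega=1-qx,\qquad h=\frac{x^\ell}{\omega},\qquad \delta=a-b,\qquad s=1+a+b-c-d,\qquad e=a+ab-cd.\]

For $V,W\in\{A,B\}$, define the following generating functions, where $x$ marks the length of $v$.
\begin{itemize}
\item $U$ counts the words $v$ that avoid $A$ and $B$.
\item $F_W$ counts the words $v$ that end with $W$ and avoid $A$ and $B$ elsewhere.
\item $U_V$ counts the words $v$ such that $Vv$ avoids $A$ and $B$ apart from the initial $V$.
\item $R_{VW}$ counts the nonempty words $v$ such that $Vv$ ends with $W$, and avoids $A$ and $B$ apart from the initial $V$ and the final $W$.
\end{itemize}
Thus $F_W$ records the rounds of Penney's game won by $W$, and $R_{VW}$ does the same for a round that starts right after $V$ has scored. We abbreviate
\[R=\begin{pmatrix}R_{AA}&R_{AB}\\R_{BA}&R_{BB}\end{pmatrix}=\begin{pmatrix}r&m\\m'&r'\end{pmatrix}.\]

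Let $\gamma_n$ be the number of words $v$ of length $n$ such that $vvv\cdots$ avoids $A$ and $B$, and let
\[\zeta=\exp\sum_{n\ge1}\gamma_n\frac{x^n}{n}.\]
This is the zeta function of the shift of finite type that forbids $A$ and $B$. The following lemma collects standard facts; compare~\cite{GO,Lind}.

\begin{lemma}\label{lem:races}
We have
\[(I-R)^{-1}=K:=\begin{pmatrix}1+a+h&c+h\\d+h&1+b+h\end{pmatrix},\qquad \det(I-R)=\omega\zeta,\]
\[(F_A,F_B)=(h,h)(I-R),\qquad \omega U_A=1-r-m,\qquad \omega U=1-F_A-F_B.\]
\end{lemma}

\begin{proof}
The entry $K_{VW}$ counts all words $v$ such that $Vv$ ends with $W$. Here the first and last occurrences are marked, and nothing is required in between. Cutting after each occurrence of $A$ or $B$ gives $K=\sum_{j\ge0}R^j$. The same cutting, applied to all words ending with $A$ or with $B$, gives $(h,h)=(F_A,F_B)K$. Cutting only after the first new occurrence gives $1/\omega=U_A+(r+m)/\omega=U+(F_A+F_B)/\omega$.

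Let $\Gamma$ be the adjacency matrix of the de Bruijn graph, whose vertices and edges are the words of length $\ell-1$ and $\ell$. Let $\Gamma'$ be obtained by deleting the edges $A$ and $B$. Since $\tr\Gamma^n=q^n$ and $\tr\Gamma'^n=\gamma_n$, we have $\det(I-x\Gamma)=\omega$ and $\det(I-x\Gamma')=1/\zeta$. Now $R_{VW}$ is the entry of $x(I-x\Gamma')^{-1}$ indexed by the head of $V$ and the tail of $W$. The matrix determinant lemma then gives $\det(I-x\Gamma)=\det(I-x\Gamma')\det(I-R)$.
\end{proof}

By Lemma~\ref{lem:races}, the adjugate of $I-R$ is $\omega\zeta K$, that is,
\[1-r'=\omega\zeta(1+a+h),\quad 1-r=\omega\zeta(1+b+h),\quad m=\omega\zeta(c+h),\quad m'=\omega\zeta(d+h).\]
Using also that $\det K=1+b+e+h(1+s)$, we obtain
\begin{gather}
1/\zeta=\omega(1+b+e)+x^\ell(1+s),\label{eq:zeta}\\
r=(\omega e+x^\ell s)\zeta,\qquad r-r'=\omega\delta\zeta,\qquad (1-m)(1-m')-rr'=\omega s\zeta,\label{eq:r}\\
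F_A=x^\ell(1+b-d)\zeta,\qquad U_A=(1+b-c)\zeta,\qquad U=(1+b+e)\zeta.\label{eq:FU}
\end{gather}

Let $Y$ be the power series with constant term $1$ determined by $Y=1-mm'/(1-rr'/Y)$, or equivalently,
\begin{equation}\label{eq:Y}
Y+rr'/Y=1+rr'-mm'.
\end{equation}
Set $S=Y-rr'/Y$ and $Z=\zeta/S$. Iterating the equation that defines $Y$ shows that $1-Y\ge0$. Hence $1/Y\ge1$ and $1-S=(1-Y)+rr'/Y\ge rr'$. It follows that
\begin{equation}\label{eq:Spos}
1/Y\ge1,\qquad 1/S\ge1,\qquad (1-rr')/S\ge1.
\end{equation}

Let $G_A$ and $G_B$ be the generating functions for the words on which Alice wins and on which Bob wins, respectively.

\begin{theorem}\label{thm:GF}
For any two distinct words $A$ and $B$ of length $\ell$,
\[\omega G_B=x^\ell s\,(1-r'/Y)\,Z\qquad\text{and}\qquad G_B-G_A=\frac{x^\ell\,(\delta\zeta)\,(s\zeta)}{SY}.\]
\end{theorem}

\begin{proof}
Let $\Sigma$ count all words, with an extra variable $u$ marking Alice's score minus Bob's. Let $E_W$ be the part of $\Sigma$ that comes from words ending with $W$. Removing the last letter gives
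\[\omega\Sigma=1+(1-u^{-1})E_A+(1-u)E_B.\]
Cutting after each occurrence gives $(E_A,E_B)=(F_A,F_B)(\operatorname{diag}(u^{-1},u)-R)^{-1}$. Thus
\[E_A=\frac{F_A(u-r')+F_Bm'}{\Lambda},\qquad E_B=\frac{F_Am+F_B(u^{-1}-r)}{\Lambda},\]
where $\Lambda=1+rr'-mm'-ru-r'u^{-1}$. By Lemma~\ref{lem:races} and~\eqref{eq:r}, both $F_A(1-m)+F_Br$ and $F_B(1-m')+F_Ar'$ are equal to $h((1-m)(1-m')-rr')=x^\ell s\zeta$. Substituting, we get
\begin{equation}\label{eq:Sigma}
\omega\Sigma=1+x^\ell s\zeta\,\frac{u-2+u^{-1}}{\Lambda}.
\end{equation}

Equation~\eqref{eq:Y} gives the Wiener--Hopf factorization $\Lambda=Y(1-ur/Y)(1-u^{-1}r'/Y)$, familiar from the theory of random walks~\cite{Spitzer}. Writing $1/\Lambda=\sum_kL_ku^k$, it follows that $L_k=(r/Y)^k/S$ and $L_{-k}=(r'/Y)^k/S$ for $k\ge0$. When we add the coefficients of the negative powers of $u$ in~\eqref{eq:Sigma}, the sum telescopes to $\omega G_B=x^\ell s\zeta(L_0-L_{-1})$. Similarly, $\omega G_A=x^\ell s\zeta(L_0-L_1)$. Subtracting and using $r-r'=\omega\delta\zeta$ completes the proof.
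\end{proof}

\begin{example}
For $A=\w{HH}$ and $B=\w{HT}$, we have $a=c=x$, $b=d=0$, $\zeta=1/(1-x)$ and $rr'=mm'=x^3/(1-x)$. Theorem~\ref{thm:GF} gives $G_B-G_A=x^3+2x^4+3x^5+7x^6+14x^7+\cdots$.
\end{example}

Part (ii) of Theorem~\ref{thm:main} states that $M=1/\omega-2G_B$ is positive. For this series we use a family of identities with a free parameter.

\begin{theorem}\label{thm:M}
Let $\mu$ be a Laurent series with $\omega+x^\ell\mu\neq0$, and set $J=1/(\omega+x^\ell\mu)$ and $t=s-\mu e$. Then
\[M=J+x^\ell J\big(\mu(1-\delta)-2t\big)Z+2x^\ell Jt\,Z\,r'/Y.\]
\end{theorem}

\begin{proof}
Let $\Phi=(1-r'/Y)Z$, so that $\omega M=1-2x^\ell s\Phi$ by Theorem~\ref{thm:GF}. By~\eqref{eq:Y} and the definition of $S$, we have $2rr'/Y=1+rr'-mm'-S$. Also,
\[1-2r+rr'-mm'=\det(I-R)-(r-r')=\omega\zeta(1-\delta).\]
Therefore $2r(1-r'/Y)=S-\omega\zeta(1-\delta)$. Dividing by $S$ and using the formula for $r$ in~\eqref{eq:r}, we obtain $2(\omega e+x^\ell s)\Phi=1-\omega(1-\delta)Z$. This shows that $M=(1-\delta)Z+2e\Phi$. Combining the two expressions for $M$,
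\[(\omega+x^\ell\mu)M=1+x^\ell\big(\mu(1-\delta)Z-2t\Phi\big),\]
which is the stated identity.
\end{proof}

Theorems~\ref{thm:GF} and~\ref{thm:M}, together with~\eqref{eq:Spos}, give the following criterion.

\begin{corollary}\label{cor:criterion}
Theorem~\ref{thm:main} holds for $A$ and $B$ provided that
\begin{enumerate}[label=(\Alph*)]
\item $x^{-p}\delta\zeta$ is positive,
\item $s\zeta\ge0$, and
\item for some $\mu$, the series $J$ is a positive power series, $x^\ell JtZ\ge0$, and $x^\ell J(\mu(1-\delta)-2t)Z\ge0$.
\end{enumerate}
\end{corollary}

Since $1/S\ge0$, it suffices to check (C) with $\zeta$ in place of $Z$. Our usual choice will be $\mu=2$, for which $J$ equals $J_0:=1/(1-qx+2x^\ell)$ and
\begin{equation}\label{eq:mu2}
2t=(1-2c)(1-2d)+(1-2a)(1+2b),\qquad 1-\delta-t=c(1-d)+d(1-c)+2ab.
\end{equation}

From now on, $A$ has larger autocorrelation than $B$. In particular, $B$ is not constant. Conditions (A), (B) and (C) are unaffected by renaming the letters. They are also unaffected by reversing both words, which interchanges $c$ and $d$.

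\section{Periodic words that avoid both words}\label{sec:periodic}

In this section we show that $\zeta$ and $J_0$ grow fast enough to absorb the negative coefficients of $\delta$, $s$ and $t$. The induction in the next proof is a well-known counting technique; see for example~\cite{Rosenfeld}.

\begin{lemma}\label{lem:counts}
For $n\le\ell$, the words of length $n$ not counted by $\gamma_n$ are the cyclic shifts of the prefixes of length $n$ of those words in $\{A,B\}$ that have period $n$. In particular, $\gamma_n\ge q^n-2n$. Moreover, if $2\le k\le\ell$ and $\lambda>1$ satisfy $\lambda+2\lambda^{1-k}\le q$, then the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $n\ge k$, we have $\gamma_n\ge q^n-2nq^{n-k}$ and $\gamma_n\ge q^{k-1}\lambda^{n-k+1}\big(1-2(k-1)\lambda^{-k}\big)$.
\item If $f\ge0$ is a polynomial with $f(1/\lambda)<1$, then $(1-f)J_0$ is positive. In particular, $J_0$ is positive.
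\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the definition of $\gamma_n$. Let $A'$ and $B'$ be the prefixes of length $k$ of $A$ and $B$. A union bound over their occurrences gives the first inequality in (a).

Let $\alpha_n$ be the number of words of length $n$ that avoid $A'$ and $B'$. Then $\alpha_n=q^n$ for $n<k$, and $\alpha_n\ge q\alpha_{n-1}-2\alpha_{n-k}$ for $n\ge k$. By induction, $\alpha_n\ge(q-2\lambda^{1-k})\alpha_{n-1}\ge\lambda\alpha_{n-1}$. Suppose that $v$ has length $n\ge k$ and avoids $A'$ and $B'$, but $vvv\cdots$ does not. Then one of $A',B'$ straddles the junction in $vv$, in one of $k-1$ positions, and the other $n-k$ letters of $v$ form a factor of $v$. Hence
\[\gamma_n\ge\alpha_n-2(k-1)\alpha_{n-k}\ge\alpha_n\big(1-2(k-1)\lambda^{-k}\big),\]
which proves (a).

The same induction shows that the coefficients $j_n$ of $J_0$ satisfy $j_n\ge\lambda j_{n-1}$. Thus the coefficient of $x^n$ in $(1-f)J_0$ is at least $(1-f(1/\lambda))j_n>0$.
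\end{proof}

We may take $(k,\lambda)=(3,2.7)$ when $q\ge3$, and $(k,\lambda)=(5,1.8)$ or $(6,1.9)$ when $q=2$.

We will compare $\zeta$ with series $g=\exp\sum_n\pi_nx^n/n$. If $\gamma_n\ge\pi_n$ for all $n$, then $\zeta/g\ge1$, and $\zeta/g$ is positive if in addition $\gamma_1>\pi_1$. Note that $\zeta/g\ge1$ and $fg\ge0$ imply that $f\zeta\ge fg$. For example, counting constant words shows that
\begin{equation}\label{eq:trivial}
(1-x)\zeta\ge1,\qquad\text{and}\qquad(1-x)^2\zeta\ge1\ \text{ if $A$ is not constant}.
\end{equation}

For binary words, the main comparison series is
\[z=\frac1{1-2x+x^2-x^3}=1+2x+3x^2+5x^3+9x^4+16x^5+\cdots.\]
It satisfies
\begin{equation}\label{eq:z}
(1-x)^2z=1+x^3z,\qquad(1-x-x^2)z=1+x+x^4z,\qquad\Big(1-x-\frac{x^3}{1-x}\Big)z=\frac1{1-x}.
\end{equation}
The first identity shows that $z\ge0$ and $(1-x)z\ge0$. We call a pair of binary words {\em exceptional} if one is a factor of $\w{HHTHHT}\cdots$ and the other is a factor of $\w{HTTHTT}\cdots$.

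\begin{proposition}\label{prop:growth}
Suppose that neither $A$ nor $B$ is constant.
\begin{enumerate}[label=(\alph*)]
\item If $q\ge3$ and $\ell\ge3$, then $\frac{1-2x-x^2}{1-x}\,\zeta$ is positive.
\item If $q=2$, $\ell\ge5$ and the pair is not exceptional, then $\zeta/z\ge1$. If, in addition, neither word has period $2$, then $\zeta/((1+x^2)z)\ge1$.
\item Let $q=2$, $j\ge3$ and $\ell\ge2j+1$. If neither word has a period less than $j+1$, and at most one has period $j+1$, then $(1-x-\dots-x^j)\zeta$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $g=(1-x)/(1-2x-x^2)$ we have $\pi_n=(1+\sqrt2)^n+(1-\sqrt2)^n-1$. Lemma~\ref{lem:counts} gives $\gamma_1\ge3>\pi_1$, $\gamma_2\ge5=\pi_2$, and $\gamma_n\ge7\cdot2.7^{n-2}>2.5^n>\pi_n$ for $n\ge3$.

(b) For $g=z$, the numbers $\pi_1,\dots,\pi_{10}$ are
\[2,\ 2,\ 5,\ 10,\ 17,\ 29,\ 51,\ 90,\ 158,\ 277,\]
and $\pi_n=\pi_{n-1}+\pi_{n-2}+\pi_{n-4}$ for $n\ge5$. Multiplying $g$ by $1+x^2$ changes each $\pi_n$ by at most~$2$, and it turns the first four values into $2,4,5,8$.

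We claim that $\gamma_n\ge\pi_n+2$ for $n\ge5$. Lemma~\ref{lem:counts}(a) with $k=5$ gives $\gamma_5\ge22$, $\gamma_6\ge40$, and $\gamma_n\ge9.2\cdot1.8^{n-4}$. The last bound is at least $\pi_n+2$ for $7\le n\le10$. The same holds for all larger $n$ by induction, since $1.8^3+1.8^2+1<1.8^4$.

For $n\le4$ we use the first statement of Lemma~\ref{lem:counts}. We have $\gamma_1=2$, and $\gamma_3\ge5$ because the pair is not exceptional. If neither word has period $2$, then $\gamma_2=4$ and $\gamma_4\ge8$. Otherwise, $\gamma_2=2$ and $\gamma_4\ge16-2-4=10$.

(c) Let $g=1/(1-x-\dots-x^j)=(1-x)/(1-2x+x^{j+1})$. Expanding $\log g$ gives $\pi_n=2^n-1$ for $n\le j$, and $\pi_n=2^n-1-n2^{n-j-1}$ for $j<n\le2j$. By Lemma~\ref{lem:counts}, we have $\gamma_n=2^n$ for $n\le j$, $\gamma_n\ge2^n-n$ for $n=j+1$, and $\gamma_n\ge2^n-2n$ for $j+2\le n\le2j$. Thus $\gamma_n>\pi_n$ for $n\le2j$.

Let $\lambda=2-2^{-j}\ge15/8$. Bernoulli's inequality gives $\pi_n\le\lambda^n$ for $j<n\le2j$. This extends to all $n>j$, because $\pi_n=\pi_{n-1}+\dots+\pi_{n-j}$ and $\lambda^{j-1}+\dots+\lambda+1\le\lambda^j$. Since $\lambda^2>3.5$, Lemma~\ref{lem:counts}(a) applies with $k=2j+1$. Setting $\tau=j2^{-j}\le3/8$, it gives, for $n>2j$,
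\[\frac{\gamma_n}{\lambda^n}\ge\Big(\frac2\lambda\Big)^{2j}\big(1-4j\lambda^{-2j-1}\big)\ge(1+\tau)\Big(1-\frac{4\tau}{1.875\cdot1.75^j}\Big)\ge(1+\tau)(1-0.4\tau)\ge1.\qedhere\]
\end{proof}

\section{Constant words and larger alphabets}\label{sec:constant}

In the remaining sections we often use the following observation. If $i\in\cO_{V,W}$ and $v=W_1\dots W_{\ell-i}$, then the larger elements of $\cO_{V,W}$ are the numbers $i+n$, where $n<|v|$ is a period of $v$.

\begin{proposition}\label{prop:constant}
Conditions (A), (B) and (C) hold if $A$ is constant.
\end{proposition}

\begin{proof}
Let $A=\h^\ell$, so that $a=x+\dots+x^{\ell-1}$ and $p=1$. Then $c=x^i+\dots+x^{\ell-1}$ and $d=x^{i'}+\dots+x^{\ell-1}$ for some $1\le i,i'\le\ell$, where empty sums are allowed. By reversal, we may assume that $i\le i'$. The word $B$ then begins and ends with $\h^{\ell-i'}$, so $b=d+b_1$ with $b_1\ge0$. Hence $s\ge1$ and $\delta\ge x$. Conditions (A) and (B) now follow from~\eqref{eq:trivial}.

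For (C), take $\mu=s/e$ and let $Q=\omega e+x^\ell s$, so that $t=0$ and $J=e/Q$. We will show that $e/Q$ is positive, that $x/Q\ge0$, and that $(1-\delta)Z\ge0$. This suffices because $x^\ell J\mu=x^\ell s/Q$.

The edge $A$ of the de Bruijn graph is a loop at the vertex $w=\h^{\ell-1}$. Let $F_w$ count the words that avoid $A$ and $B$, and whose only occurrence of $w$ is at the end. Cutting after the first occurrence of $w$ shows that $F_A=F_wr$, and that the words avoiding $w$ and $B$ are counted by $U-F_wU_A$. By~\eqref{eq:zeta}--\eqref{eq:FU},
\[U-\frac{F_AU_A}{r}=\frac{\zeta}{Q}\Big((1+b+e)Q-x^\ell(1+b-c)(1+b-d)\Big)=\frac eQ.\]
This series is positive, since a constant word on a letter other than $\h$ avoids $w$ and $B$.

Next, $r$ is the diagonal entry of $x(I-x\Gamma')^{-1}$ at $w$. By Cramer's rule, $Q=r/\zeta=x\det(I-x\Gamma'')$, where $\Gamma''$ is obtained from $\Gamma'$ by deleting the vertex $w$. Hence $x/Q=\exp\sum_n\tr(\Gamma''^n)x^n/n\ge0$.

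Finally, by~\eqref{eq:zeta} and~\eqref{eq:r}, we have $(1-\delta)\zeta-(1-xr')=E\zeta$, where
\[E=1-\delta-\omega\big(1+a+(1-x)(e-\delta)\big)-x^\ell\big(1+(1-x)s\big).\]
In our case, $(1-x)(e-\delta)=b_1(1-x^\ell)+d(1-x^i)$ and $(1-x)s=1-x^i+(1-x)b_1$. Substituting,
\[E=(q-2)x\big(1+a+b_1(1-x^\ell)+d(1-x^i)\big)+x^{\ell+i}+b_1x(2-x^\ell)+d\big(x^i+2x(1-x^i)\big).\]
Thus $E/(1-x)\ge0$, and so $E\zeta\ge0$ by~\eqref{eq:trivial}. Since $r\ge x$, we conclude from~\eqref{eq:Spos} that
\[(1-\delta)Z\ge(1-xr')/S\ge(1-rr')/S\ge0.\qedhere\]
\end{proof}

In the rest of the proof, neither word is constant. This forces $p\ge2$ and $\ell\ge3$. Two configurations are ruled out because they would give $a=b$:
\begin{itemize}
\item The polynomials $c$ and $d$ cannot both contain the term $x$. Otherwise, $A$ and $B$ would alternate between the same two letters.
\item Neither $c$ nor $d$ contains both $x$ and $x^2$. Otherwise, the two words would be of the form $y\T^{\ell-1}$ and $\T^{\ell-1}y'$, for letters $y,y'\ne\T$.
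\end{itemize}

\begin{proposition}\label{prop:q3}
Conditions (A), (B) and (C) hold if $q\ge3$ and $A$ is not constant.
\end{proposition}

\begin{proof}
By reversal, we may assume that $d$ does not contain the term $x$. Then each of $x^{-p}\delta$, $s$ and $1-2d$ is at least
\[1-x-\frac{2x^2}{1-x}=\frac{1-2x-x^2}{1-x}.\]
Proposition~\ref{prop:growth}(a) gives (A), (B), and $(1-2d)\zeta\ge0$.

At $\xi=1/2.7$, each of $a,c,d$ is at most $\xi+\xi^3/(1-\xi)<1/2$. By Lemma~\ref{lem:counts}(b), the product of $J_0$ with each of $1-2a$, $1-2c$, $1-c$ and $1-d$ is positive. Condition (C) with $\mu=2$ now follows from~\eqref{eq:mu2}.
\end{proof}

\section{Binary words of length at least 5}\label{sec:long}

In this section, $q=2$, $\ell\ge5$, and neither word is constant.

\subsection{The possible overlaps}

We call one of the polynomials $a,c,d$ {\em sparse} if it does not contain $x$, and it does not contain both $x^2$ and $x^3$. Note that $a$ is sparse, because a word of length at least $5$ with periods $2$ and $3$ is constant.

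\begin{lemma}\label{lem:sparse}
If $f$ is sparse, then $(1-2f)z\ge0$ and $f(5/9)<1/2$.
\end{lemma}

\begin{proof}
If $f$ does not contain $x^2$, then $f\le x^3/(1-x)$. Otherwise, the overlap of length $\ell-2$ is not constant. If this overlap has period $2$, then its proper periods are even, and $f\le f_0:=x^2/(1-x^2)$. If not, then $f\le x^2+x^5/(1-x)$. Now
\[f_0-\frac{x^3}{1-x}=\frac{x^2(1-x-x^2)}{1-x^2},\qquad f_0-x^2-\frac{x^5}{1-x}=\frac{x^4(1-x-x^2)}{1-x^2}.\]
Using~\eqref{eq:z}, we get $fz\le f_0z$ in all three cases, as well as $f(5/9)\le f_0(5/9)=25/56$. Finally,
\[(1-2f_0)z=\frac{1+2x-x^3+x^5(1-x)z}{1-x^2}\ge0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:types}
Up to reversal, the pair $A,B$ is of one of the following types.
\begin{enumerate}[label=(\Roman*)]
\item Both $c$ and $d$ are sparse.
\item $a=x^{\ell-1}$, $b=0$, $c=x^2+\dots+x^{\ell-1}$, and $d\le x^{\ell-2}$.
\item $A=yw$ and $B=wy'$, where $y,y'$ are letters and $w$ has neither period $1$ nor period $2$.
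\item $A=yw$ has period $2$, and $B=ww_{\ell-1}$.
\end{enumerate}
Exceptional pairs are of type (I). For such pairs, $\delta=x^p$, both $a$ and $b$ contain $x^3$, and each of $c,d$ is either zero or a single term of degree at least $3$.
\end{lemma}

\begin{proof}
Suppose first that $c$ contains $x$. Then $A=yw$ and $B=wy'$, and $w$ is not constant, as noted before Proposition~\ref{prop:q3}. Assume that $w$ has period $2$. If neither $A$ nor $B$ had period $2$, then $B$ would be the reversal of $A$, possibly with the letters interchanged, and so $a=b$. If both had period $2$, then again $a=b$. Since $A$ has the larger autocorrelation, the pair is of type (IV).

Suppose now that neither $c$ nor $d$ contains $x$, and that $c$ contains $x^2$ and $x^3$. Up to renaming the letters, $A$ ends with $\T^{\ell-2}$ and $B$ begins with $\T^{\ell-2}$. The only such $A$ with $a\ne0$ is $\w{TH}\T^{\ell-2}$, which has $a=x^{\ell-1}$. Symmetrically, the only such $B$ with $b\ne0$ is $\T^{\ell-2}\w{HT}$, which has $b=x^{\ell-1}$. Hence $A=\w{TH}\T^{\ell-2}$, $b=0$, and $B$ ends with $\h$. The only prefix of $A$ that ends with $\h$ has length $2$, so the pair is of type (II).

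In an exceptional pair, any two consecutive letters of a word determine their position modulo~$3$. Thus the periods less than $\ell-1$ of either word are exactly the multiples of $3$ in that range, and $\delta=x^{\ell-1}$. The only possible common factors of the two words are $\h$, $\T$, $\w{HT}$ and $\w{TH}$. Overlaps of lengths $1$ and $2$ cannot both occur in $c$, or in $d$, because the longer one would be constant.
\end{proof}

\subsection{Condition (A)}

Comparing a difference of autocorrelations with the polynomials $1-x-\dots-x^j$ is an idea that appears in Eriksson's work on a single word~\cite{Eriksson}. Here we need the comparison coefficient by coefficient, and with two forbidden words.

\begin{proposition}\label{prop:A}
The series $x^{-p}\delta\zeta$ is positive.
\end{proposition}

\begin{proof}
For exceptional pairs, this follows from Lemma~\ref{lem:types} and~\eqref{eq:trivial}. For the other pairs we have $\zeta/z\ge1$. If $p+1\notin\cO_{B,B}$, then $x^{-p}\delta\ge(1-x-x^2)/(1-x)$. If $p+2\notin\cO_{B,B}$, then $x^{-p}\delta\ge1-x-x^3/(1-x)$. In both cases the result follows from~\eqref{eq:z}.

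Suppose that $p+1,p+2\in\cO_{B,B}$, and let $k=\ell-p-1\ge2$. Then $B$ begins and ends with the same constant word of length $k$, say $\T^k$. Since $B$ is not constant, it has no period less than $k+1$, and $\ell\ge2k+1$, that is, $p\ge k$. Let $j=k-1$ if $p=k$, and let $j=k$ if $p>k$. We claim that
\begin{enumerate}[label=(\arabic*)]
\item $x^{-p}\delta\ge1-x-\dots-x^j$,
\item neither word has a period less than $j+1$, and
\item at most one of the words has period $j+1$.
\end{enumerate}
Statement (2) holds because $j<p$, and the two words have the same periods below $p$. If $p=k$, then $A$ also has period $2k=\ell-1$, which gives (1), and $B$ does not have period $k$, which gives (3).

If $p>k$, then (1) is clear. Suppose that both words have period $k+1$. Then $B$ is a prefix of $\T^k\h\T^k\h\cdots$ that ends with $\T^k$, so $p\equiv\ell\equiv-1\pmod{k+1}$. Since $A$ has period $p$, its prefix of length $k+1$ is invariant under a cyclic shift by one position. This makes $A$ constant, which is a contradiction, and (3) follows.

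It remains to show that $(1-x-\dots-x^j)\zeta$ is positive. For $j=1$, use~\eqref{eq:trivial}. For $j=2$, Proposition~\ref{prop:growth}(b) and~\eqref{eq:z} give $(1-x-x^2)\zeta\ge(1+x^2)(1+x+x^4z)$, which is positive. For $j\ge3$, use Proposition~\ref{prop:growth}(c).
\end{proof}

\subsection{Condition (B)}

\begin{proposition}\label{prop:B}
We have $s\zeta\ge0$.
\end{proposition}

\begin{proof}
For exceptional pairs, $s\ge1+2x^3-c-d$. Lemma~\ref{lem:types} then gives $s/(1-x)\ge0$, and we apply~\eqref{eq:trivial}. For the other pairs, it suffices to show that $sz\ge0$.

In type (I), we have $2s\ge(1-2c)+(1-2d)$, and Lemma~\ref{lem:sparse} applies.

In type (II),
\[s\ge1-(x^2+\dots+x^{\ell-2})-x^{\ell-2}=\frac{(1-x-x^2)-x^{\ell-2}(1-2x)}{1-x}.\]
Since $(1-2x)z=1-x^2(1-x)z\le1$, we get $sz\ge(1+x+x^4z-x^{\ell-2})/(1-x)\ge0$.

In types (III) and (IV), write $A=yw$ and $B=wy'$. Let $\Pi\subseteq\{2,\dots,\ell-1\}$ be the set of periods of $w$, including the trivial period $\ell-1$. Then $\cO_{A,A}$ and $\cO_{B,B}$ are subsets of $\Pi$, and $c=x+\sum_{n\in\Pi}x^{n+1}-x^\ell$. Also, $n-1\in\cO_{B,A}$ if and only if $ywy'$ has period $n$. For $n<\ell$ this means that both $A$ and $B$ have period $n$, and for $n=\ell$ it means that $y=y'$. Therefore
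\[s\ge1-x+\sum_{n\in\Pi}s_n-x^{\ell-1}(1-x),\]
where $s_n$ equals $-x^{n+1}$, $x^n-x^{n+1}$ or $-x^{n-1}(1-x)^2$, according to whether $n$ is a period of none, one or both of $A$ and $B$.

By~\eqref{eq:z}, we have $(1-x)^2z=1+x^3z\le1+x^2z$. It follows that $s_nz\ge-x^{n-1}(1+x^2z)$ in all three cases, and that $x^{\ell-1}(1-x)z\le x^{\ell-1}(1+x^2z)/(1-x)$. Adding these bounds and using~\eqref{eq:z} once more,
\[sz\ge(1-x)z-\frac{x(1+x^2z)}{1-x}=\frac1{1-x}-\frac x{1-x}=1.\qedhere\]
\end{proof}

\subsection{Condition (C)}

\begin{proposition}\label{prop:C}
Condition (C) holds, with $\mu=2$ in types (I), (II) and (III), and with $\mu=s/e$ in type (IV).
\end{proposition}

\begin{proof}
Let $\xi=5/9$, and consider first types (I)--(III). A polynomial with coefficients in $\{0,1\}$ and no terms of degree less than $2$ has value at most $25/36$ at $\xi$. The only one of $c,d$ not of this form is $c$ in type (III), where $c(\xi)\le\xi+\xi^4/(1-\xi)<1$. By Lemmas~\ref{lem:counts}(b) and~\ref{lem:sparse}, the series $(1-c)J_0$, $(1-d)J_0$ and $(1-2a)J_0$ are positive. By~\eqref{eq:mu2}, it remains to show that $tJ_0\zeta\ge0$.

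In type (I), it suffices to prove that $(1-2c)(1-2d)J_0\zeta\ge0$. If the pair is not exceptional, then $(1-2c)J_0\ge0$ and $(1-2d)\zeta\ge0$ by Lemma~\ref{lem:sparse}. If it is exceptional, then $(1-2c)(1-2d)\ge1-2c-2d$ and $2c(\xi)+2d(\xi)\le4\xi^3<1$, so Lemma~\ref{lem:counts}(b) applies.

In type (II), we have $t\ge1-a-c-d$, and the value of $a+c+d$ at $\xi$ is at most $\xi^4+25/36+\xi^3<1$.

In type (III), write
\[t=(1-a-c)+b(1-2a)+d(2c-1).\]
We have $a\le x^3+\dots+x^{\ell-1}$ and $c\le x+x^4+\dots+x^{\ell-1}$. If $\ell=5$, the value of $a+c$ at $\xi$ is at most $\xi+\xi^3+2\xi^4<1$. If $\ell\ge6$, its value at $10/19$ is at most
\[\frac{10}{19}+\Big(\frac{10}{19}\Big)^3\cdot\frac{29}{9}=\frac{61490}{61731}<1.\]
By Lemma~\ref{lem:counts}(b), with $\lambda=1.8$ or $\lambda=1.9$, the series $(1-a-c)J_0$ is positive. Its coefficients are integers, so $(1-a-c)J_0\ge d$. On the other hand, $c\ge x$ implies that
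\[d(2c-1)J_0\ge-d(1-2x)J_0=-d(1-2x^\ell J_0)\ge-d.\]
Hence $tJ_0\ge0$.

In type (IV), the four polynomials are explicit:
\[\begin{array}{lllll}
\ell\text{ odd:}&a=x^2+x^4+\dots+x^{\ell-1},&b=0,&c=x+x^3+\dots+x^{\ell-2},&d=x^{\ell-1};\\
\ell\text{ even:}&a=x^2+x^4+\dots+x^{\ell-2},&b=x^{\ell-1},&c=x+x^3+\dots+x^{\ell-1},&d=0.
\end{array}\]
In both cases, $e=(x^2+x^3+\dots+x^{\ell-1})s$. Taking $\mu=s/e$, we get $t=0$ and
\[J=\frac{1+x+\dots+x^{\ell-3}}{1-x-\dots-x^{\ell-2}},\qquad x^\ell J\mu=\frac{x^{\ell-2}}{1-x-\dots-x^{\ell-2}}.\]
Finally, $(1-\delta)\zeta\ge(1-2a)\zeta\ge0$ by Lemma~\ref{lem:sparse}.
\end{proof}

\section{Binary words of length 3 and 4}\label{sec:short}

The only pairs left are those of nonconstant binary words with $\ell\in\{3,4\}$. Since $a\neq0$, we may assume by symmetry that $A$ is one of $\w{HTH}$, $\w{HHTH}$, $\w{HTTH}$ and $\w{HTHT}$. Table~\ref{tab} lists every $B$ with smaller autocorrelation, together with our choice of $\mu$.

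\begin{table}[htb]
\centering
\resizebox{\textwidth}{!}{$\begin{array}{r|l|c|c|c|c|c|c|c}
&A:B&a&b&\{c,d\}&s&e&\mu&J\\\hline\hline
1&\w{HTH}:\w{HTT},\w{TTH}&x^2&0&x^2,\,0&1&x^2&x^{-2}&(1-x)^{-1}\\\hline
2&\w{HTH}:\w{HHT},\w{THH}&x^2&0&x,\,x^2&1-x&x^2-x^3&x^{-2}&(1-x)^{-1}\\\hline
3&\w{HHTH}:\w{HHTT},\w{HTTT},\w{TTTH}&x^3&0&x^3,\,0&1&x^3&x^{-3}&(1-x)^{-1}\\
&\w{HTTH}:\w{HTTT},\w{TTTH}&&&&&&&\\\hline
4&\w{HHTH}:\w{HHHT}&x^3&0&x,\,x^3&1-x&x^3-x^4&x^{-3}&(1-x)^{-1}\\
&\w{HTTH}:\w{HHTT},\w{TTHH}&&&&&&&\\\hline
5&\w{HTTH}:\w{HHHT},\w{THHH}&x^3&0&x^2,\,x^3&1-x^2&x^3-x^5&x^{-3}&(1-x)^{-1}\\\hline
6&\w{HHTH}:\w{TTHH}&x^3&0&x^2+x^3,\,0&1-x^2&x^3&(1-x^2)x^{-3}&(1-x-x^3)^{-1}\\\hline
7&\w{HTHT}:\w{HHHT},\w{HTTT}&x^2&0&x^2,\,0&1&x^2&x^{-2}&(1-x)^{-2}\\\hline
8&\w{HTHT}:\w{HTHH},\w{HTTH},\w{TTHT},\w{THHT}&x^2&x^3&x^2,\,x^3&1&x^2&x^{-2}&(1-x)^{-2}\\\hline
9&\w{HTHT}:\w{HHTH},\w{THTT}&x^2&x^3&x+x^3,\,0&1-x+x^2&x^2+x^5&(x^2+x^3)^{-1}&(1+x)/(1-x-x^2)\\\hline
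10&\w{HHTH}:\w{THHH}&x^3&0&x^2+x^3,\,x^2&1-2x^2&x^3-x^4-x^5&x^{-2}&(1-x)^{-2}\\\hline
11&\w{HTHT}:\w{TTTH},\w{TTHH},\w{THHH}&x^2&0&x^3,\,x^3&1+x^2-2x^3&x^2-x^6&x^{-2}&(1-x)^{-2}\\\hline
12&\w{HTHT}:\w{HHTT}&x^2&0&0,\,0&1+x^2&x^2&x^{-2}&(1-x)^{-2}
\end{array}$}
\caption{The pairs of nonconstant binary words of length $3$ and $4$, up to symmetry.}\label{tab}
\end{table}

\begin{proposition}\label{prop:short}
Conditions (A), (B) and (C) hold for all the pairs in Table~\ref{tab}.
\end{proposition}

\begin{proof}
In every row, $x^{-p}\delta\ge1-x$, so (A) follows from~\eqref{eq:trivial}.

In every row except row 10, we have $s/(1-x)\ge0$, which gives (B). In row 10, equation~\eqref{eq:zeta} gives $1/\zeta=(1-x)(1-x-x^2-x^4)$, and so
\[s\zeta=\frac1{1-x}+x(1-x)\zeta+x^4\zeta\ge0.\]

For (C), note that $J$ is positive in every row. In rows 1--9, we have $t=0$ and $x^\ell J\mu\ge0$; in row~6 this holds because the coefficients of $J$ are nondecreasing. We also have $(1-\delta)\zeta\ge0$ by~\eqref{eq:trivial}.

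In rows 10, 11 and 12, the polynomial $t$ equals $(1-x)(1-x^2)$, $x^2(1-x)^2$ and $x^2$, respectively, so $tJ\ge0$. It remains to check that $(1-\delta-2x^2t)J\zeta\ge0$. In rows 10 and 11, the series $(1-\delta-2x^2t)J$ equals
\[\frac{1+x+x^2}{1-x}-2x^2-2x^3\ge0\qquad\text{and}\qquad\frac{1+x}{1-x}-2x^4\ge0.\]
In row 12, equation~\eqref{eq:zeta} gives $\zeta=(1-x-x^3)^{-2}$, and
\[1-\delta-2x^2t=(1+x)(1-x-x^3)+x^3(1-x).\]
Each of the two summands becomes nonnegative when multiplied by $J\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Corollary~\ref{cor:criterion}. Its conditions hold by Proposition~\ref{prop:constant} if $A$ is constant. Otherwise, they hold by Proposition~\ref{prop:q3} if $q\ge3$, by Propositions~\ref{prop:A}, \ref{prop:B} and~\ref{prop:C} if $q=2$ and $\ell\ge5$, and by Proposition~\ref{prop:short} if $q=2$ and $\ell\le4$.
\end{proof}

\section{Consequences and open problems}\label{sec:final}

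When $a=b$, Theorem~\ref{thm:GF} gives $G_A=G_B$, which recovers the fairness theorem of~\cite{BHMS}. Since $p\le\ell-1$, Theorem~\ref{thm:main} shows that a single length detects fairness.

\begin{corollary}
If Litt's game for two words of length $\ell$ is fair for some $n\ge2\ell-1$, then the words have the same autocorrelation, and the game is fair for all $n$.
\end{corollary}

Condition (A) also has a meaning in Penney's game. By~\eqref{eq:r}, we have $\delta\zeta=(r-r')/\omega$. Thus, for every $n\ge p$, the probability that a round started right after $A$ is won by $A$ within $n$ tosses is strictly greater than the corresponding probability for $B$.

Bob's winning probability is less than $1/2$, and it tends to $1/2$ by~\cite{JNS}. Our argument does not decide whether the convergence is monotone. By Theorem~\ref{thm:GF}, this amounts to the inequality $s(1-r'/Y)Z\ge0$.

\begin{problem}
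For which pairs of words is $\Pr_n(\text{Bob wins})$ a nondecreasing function of $n$?
\end{problem}

Litt's game can also be played with two consecutive permutation patterns of the same length, in the model of~\cite{EL}. In that model, the future depends on the values forming the last occurrence, and not only on their relative order. The matrix $R$ would therefore have to be replaced by an integral operator.

\begin{problem}
In Litt's game for two permutation patterns of the same length, can the favored player change as $n$ grows?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHMS} A.-L. Basdevant, O. H\'enard, \'E. Maurel-Segala and A. Singh, On cases where Litt's game is fair, {\em C. R. Math. Acad. Sci. Paris} 363 (2025), 977--984; arXiv:2406.20049.

\bibitem{EZ} S. B. Ekhad and D. Zeilberger, How to answer questions of the type: If you toss a coin $n$ times, how likely is HH to show up more than HT?, arXiv:2405.13561.

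\bibitem{EL} S. Elizalde and Y. Lin, Penney's game for permutations, {\em Discrete Math. Theor. Comput. Sci.} 28:1 (2026), \#3.

\bibitem{Eriksson} K. Eriksson, Autocorrelation and the enumeration of strings avoiding a fixed string, {\em Combin. Probab. Comput.} 6 (1997), 45--48.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, {\em J. London Math. Soc. (2)} 20 (1979), 567--576.

\bibitem{Grimmett} G. R. Grimmett, Alice and Bob on $\mathbb X$: reversal, coupling, renewal, preprint, 2024.

\bibitem{GO} L. J. Guibas and A. M. Odlyzko, String overlaps, pattern matching, and nontransitive games, {\em J. Combin. Theory Ser. A} 30 (1981), 183--208.

\bibitem{JNS} S. Janson, M. Nica and S. Segert, The generalized Alice HH vs Bob HT problem, arXiv:2503.19035.

\bibitem{Lind} D. A. Lind, Perturbations of shifts of finite type, {\em SIAM J. Discrete Math.} 2 (1989), 350--365.

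\bibitem{Litt} D. Litt, post on X, March 16, 2024, \texttt{x.com/littmath/status/1769044719034647001}.

\bibitem{Mansson} M. M{\aa}nsson, Pattern avoidance and overlap in strings, {\em Combin. Probab. Comput.} 11 (2002), 393--402.

\bibitem{Penney} W. Penney, Problem 95: Penney-Ante, {\em J. Recreational Math.} 2 (1969), 241.

\bibitem{Rosenfeld} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, {\em Electron. J. Combin.} 27(3) (2020), \#P3.43.

\bibitem{Segert} S. Segert, A proof that HT is more likely to outnumber HH than vice versa in a sequence of $n$ coin flips, arXiv:2405.16660.

\bibitem{Spitzer} F. Spitzer, A combinatorial lemma and its application to probability theory, {\em Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\end{thebibliography}

\end{document}
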